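\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}

\newtheorem{The}{Theorem}[section]
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Lem}[The]{Lemma}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\spinc}{\mathrm{Spin}^c}
\newcommand{\CPb}{\overline{{\mathbb C}{\mathbb P}}{}^2}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Cone}{\operatorname{Cone}}

\title{Exact triangles in monopole homology and reflections in exceptional spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

This paper gives a short proof of the surgery triangle in
Seiberg--Witten--Floer theory. We take as our starting point the main
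theorem of Marcolli and Wang \cite[Theorem 1.1]{MW}, which makes two
assertions. The first is an exact triangle summed over a family of $\spinc$
structures, and we prove it with the conventions set out below. The second
is a refinement to single $\spinc$ structures. We show that it is false
whenever it differs from the first, so the theorem cannot be proved as
it is printed.

The argument of \cite{MW} follows Floer's method \cite{BD} and rests on an
analysis of monopoles along a stretched torus (see \cite{CMW}, \cite{MW3},
\cite{MW4}), which its authors describe as unfinished. Kronheimer, Mrowka,
Ozsv\'ath and Szab\'o \cite{KMOS} proved the triangle over $\Z_2$ for the
groups of \cite{KM}. It was extended to $\Q$ by Lin, Ruberman and Saveliev
\cite{LRS}, to $\Z[i]$ by Freeman \cite{Fre}, and to $\Z$ by Qiu and Ye
\cite{QY}.

Let $Y$ be a closed, connected, oriented 3-manifold with a $\spinc$
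structure $\s$, and let $K$ be a knot of order $n$ in $H_1(Y,\Z)$. Write $V$
for the knot complement, $m$ for the meridian, and $l$ for the longitude of
the canonical framing, so that $l$ is torsion in $H_1(V,\Z)$. Filling $V$
along $l$ and $m+l$ gives $Y_0$ and $Y_1$. On each filling, the $\spinc$
structures extending $\s|_V$ are written $\s\otimes L_k$, where $c_1(L_k)$
is dual to $k$ times the core of the solid torus. There are $n$ of them on
$Y$ and on $Y_1$, and a $\Z$-family on $Y_0$.

We denote by $HF^{SW}_*$ the homology of the complex generated by the
irreducible monopoles. There are three cases.

\smallskip
\noindent $\bullet$ (A) The class $c_1(\s)$ is not torsion. No reducibles
occur, and the coefficients are $\Z$.

\smallskip
\noindent $\bullet$ (B) The class $c_1(\s)$ is torsion and $b_1(Y)>0$. We fix
a loop $\eta\subset V$ of infinite order in $H_1(Y,\Z)$.

\smallskip
\noindent $\bullet$ (C) The manifold $Y$ is a rational homology sphere. We
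put $\eta=m$. The groups of $Y$ and $Y_1$ now depend on the metric and
perturbation.

\smallskip
In (B) and (C) the coefficients are twisted by $\eta$. They lie in the
Novikov ring $\Lambda$ of series $\sum a_xt^x$, with $a_x\in\Z$, $x\in\R$,
and finitely many terms below any given exponent. Tori of reducibles of
positive dimension are removed by a non-exact perturbation dual to a
multiple of $\eta$.

\begin{The}\label{main}
In each case there is an exact triangle, induced by the surgery cobordisms,
{\small
\[
\xymatrix{
\bigoplus_{k=1}^n HF^{SW}_*(Y_1,\s\otimes L_k)\ar[r]^{w^1} &
\bigoplus_{k=1}^n HF^{SW}_*(Y,\s\otimes L_k)\ar[dl]^{w^0}\\
\bigoplus_{k\in\Z}HF^{SW}_*(Y_0,\s\otimes L_k)\ar[u]^{w}}
\]}
In case (C) this holds for a suitable metric and perturbation for each
$\spinc$ structure on $Y$ and $Y_1$.
\end{The}

The refinement in \cite{MW} asserts, for all $j,p\in\{0,\dots,n-1\}$, an
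exact triangle with vertices
\begin{equation}\label{refined}
HF^{SW}_*(Y_1,\s\otimes L_j),\quad HF^{SW}_*(Y,\s\otimes L_j),\quad
\bigoplus_{k\in\Z}HF^{SW}_*(Y_0,\s\otimes L_{nk+p}).
\end{equation}
For $n=1$ this is Theorem \ref{main}.

\begin{The}\label{false}
For every $n\ge2$ there is a triple $(Y,\s,K)$ in case (A) with the following
property. For every $j$ there is a $p$ such that the groups (\ref{refined})
lie in no exact triangle, whatever the metrics, perturbations, gradings and
maps.
\end{The}

Our conventions differ from those of \cite{MW} in three respects. We keep
track only of the mod 2 grading. For torsion $\spinc$ structures with
$b_1>0$, \cite{MW} uses a theory over $\Z[[t]]$ and sets $t=0$; we invert
$t$, and prove nothing about that truncation. Finally, in case (C),
``induced by the cobordisms'' means that the maps commute with the cobordism
maps of \cite{KM} under the natural projections to $HF^{SW}_*$. For the
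groups of \cite{KM} themselves we obtain the triangle over $\Z$ for every
framed knot (Theorem \ref{exact}).

From \cite{KMOS} we keep the algebraic criterion for exactness and the
topology of the composite cobordisms. That paper verifies the criterion with
a pentagon of metrics which degenerate along two 3-spheres and a copy of
$S^1\times S^2$, among other hypersurfaces. This requires gluing in families
on manifolds with three ends, and the computation of a parametrized moduli
space. Over $\Z$, all of this must be done with signs.

We replace these steps by one observation. Reflection in a sphere of square
$-1$ is a diffeomorphism which pairs off the $\spinc$ structures, so it gives
a canonical null-homotopy of the cobordism map. Two spheres give two
null-homotopies, and their difference can be read off from the blow-up
formula. Beyond the general properties of the theory listed in Section
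\ref{quoted}, we need only one neck-stretching argument with no further
parameters. No moduli space has to be identified.

Reflections and one-parameter moduli spaces were combined by Ruberman
\cite{Ru} in his invariants of diffeomorphisms. Signs depending on the
$\spinc$ structure were used for the triangle in \cite{LRS} and \cite{QY}.
Lemma \ref{loop} is the Floer version of a known formula for closed
4-manifolds (see \cite{OS1}, \cite{Q}). The Casson--Walker formula of
\cite{MW} does not rely on (\ref{refined}), and we do not discuss it.

\section{The chain homomorphisms}

\subsection{Cobordisms and families of metrics}\label{quoted}

We write $C(M)$ for the complex $\check C$ of \cite{KM}, summed over all
$\spinc$ structures on $M$, and $HM(M)$ for its homology. The coefficients
are $\Z$ or $\Lambda$. In the second case our cobordisms contain
$V\times[0,1]$, and a solution is counted with the factor $t^x$, where
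$x=\frac{i}{2\pi}\int_{\eta\times[0,1]}F_{A^t}$. All the diffeomorphisms and
surgeries below take place away from $V\times[0,1]$, so we suppress this
factor until Section \ref{irr}.

Cobordisms carry homology orientations. Along a chain of cobordisms we shift
the mod 2 gradings so that the cobordism maps are even. We write $dT$ for the
graded commutator of $\partial$ with $T$, and $T\sim T'$ if $T-T'$ is
$d$-exact. A sign $\pm$ may depend on the mod 2 degree.

We use three general facts, none of which concerns Dehn surgery.

\smallskip
\noindent (I) \emph{Families.} Let an interval or a polygon $Q$ parametrize
generic metrics and perturbations on a cobordism $X$, fixed on the ends. Over
faces of $Q$ we allow infinite necks which cut $X$ into a chain of
cobordisms, the face being a product of families on the pieces. For each
$\spinc$ structure $\ft$ on $X$, counting solutions gives maps with
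\[
d\,\Phi_\ft(Q)=\Phi_\ft(\partial Q),
\]
where a product face contributes the composite of the maps of its factors.
The identity holds for each relative homotopy class of solutions separately.
On a given generator only finitely many $\ft$ contribute. See
\cite[\S\S24--26]{KM} for unbroken families and for one neck, \cite{Bl} for
several necks, and \cite{Fre}, \cite{QY} for the signs with several necks.

\smallskip
\noindent (II) \emph{Module structure} \cite[\S25]{KM}. The operator $U$ on
$HM(M)$ is locally nilpotent. A loop $\gamma\subset M$ defines an operator
$A_\gamma$ which depends only on $[\gamma]\in H_1(M,\Z)/\mathrm{Torsion}$,
commutes with $U$, and has square zero. A cobordism map intertwines, up to
sign, the operators of loops homologous in the cobordism. To describe
$A_\gamma$, give a trajectory from $\fa$ to $\fb$ the weight
\begin{equation}\label{weight}
\frac{i}{4\pi}\int_{\Sigma}F_{A^t}+h(\fa)-h(\fb),\qquad
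\Sigma=\gamma\times\R .
\end{equation}
Here the real numbers $h(\fa)$ lift the holonomy along $\gamma$, so that the
weights are integers. Then $A_\gamma$ is induced, up to sign, by the
differential with each trajectory multiplied by its weight.

\smallskip
\noindent (III) \emph{Blow-up formula} \cite[\S39.3]{KM}. Let $E$ be the
exceptional sphere of $(M\times[0,1])\#\CPb$. A $\spinc$ structure $\ft$ with
$|c_1(\ft)[E]|=2k+1$ induces $\pm U^{k(k+1)/2}$ on $HM(M,\ft|_M)$.

\smallskip
A \emph{datum} $g$ on $X$ will mean a generic metric and perturbation with at
most two infinite necks as in (I). It defines chain maps $\Phi_\ft(g)$.

\begin{Lem}\label{compare}
Two data $g,g'$ determine maps $H_\ft(g,g')$, well defined up to $\sim$, with
$dH_\ft(g,g')=\Phi_\ft(g)-\Phi_\ft(g')$. They have the following properties.
\begin{enumerate}
\item[(a)] $H_\ft(g,g')+H_\ft(g',g'')\sim H_\ft(g,g'')$.
\item[(b)] Let $r$ be a diffeomorphism which is the identity near
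$\partial X$ and preserves the homology orientation. Then
$\Phi_{r^*\ft}(r^*g)=\Phi_\ft(g)$ and
$H_{r^*\ft}(r^*g,r^*g')\sim H_\ft(g,g')$.
\item[(c)] Let $g=g_1\cup g_2$ and $g'=g_1'\cup g_2$ be broken along a common
neck. The sum of the $H_\ft(g,g')$ over all $\ft$ with given restrictions
$\ft_1,\ft_2$ is $\sim\Phi_{\ft_2}(g_2)H_{\ft_1}(g_1,g_1')$. The analogous
statement holds when the second piece varies.
\end{enumerate}
\end{Lem}

\begin{proof}
Join $g$ to $g'$ by a path which makes the necks of $g$ finite one at a time,
runs through unbroken data, and then stretches the necks of $g'$. Let $H_\ft$
be the map of this path. The space of unbroken data is contractible, and the
two orders of shortening two necks bound the square $[T,\infty]^2$ of neck
lengths. So (I) gives independence of the path, and also (a). For (b), pull
back the path and its solutions. For (c), apply (I) to the product of a path
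from $g_1$ to $g_1'$ with the interval $[T,\infty]$ of lengths of the common
neck.
\end{proof}

\subsection{Reflections}

A \emph{sign function} of class $\sigma\in H_2(X,\Z_2)$ is a map
$\epsilon:\spinc(X)\to\{\pm1\}$ with
\[
\epsilon(\ft+a)=(-1)^{\langle a,\sigma\rangle}\epsilon(\ft),\qquad
a\in H^2(X,\Z).
\]
It exists and is unique up to an overall sign. On a composite cobordism, the
product of sign functions of the pieces is a sign function, and the classes
add. We put $\Phi=\sum\epsilon(\ft)\Phi_\ft$ and
$H=\sum\epsilon(\ft)H_\ft$.

Let $E\subset X$ be an oriented embedded sphere of square $-1$. Complex
conjugation on $\CPb$ can be isotoped to fix a ball. This gives a
diffeomorphism $r$ of $X$, supported near $E$, with
\begin{equation}\label{reflect}
r_*x=x+2(x\cdot E)E,\qquad r^*\ft=\ft+c_1(\ft)[E]\,PD[E]
\end{equation}
for absolute or relative 2-cycles $x$. It acts trivially on $H^1$ and on a
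maximal positive subspace orthogonal to $E$, so it preserves the homology
orientation.

The involution $r^*$ exchanges the sets ${\cal S}_\pm(E)$ of $\spinc$
structures on which the odd number $c_1(\ft)[E]$ is positive and negative.
Suppose that $\sigma\cdot E=1$, so that $\epsilon(r^*\ft)=-\epsilon(\ft)$.
Define
\[
N_E(g)=\sum_{\ft\in{\cal S}_+(E)}\epsilon(\ft)\,H_\ft(g,r^*g).
\]

\begin{Lem}\label{null}
We have $dN_E(g)=\Phi(g)$ and $N_E(g)-N_E(g')\sim H(g,g')$. Suppose that
$g=g_1\cup g_2$ and that $\epsilon$ is a product of sign functions of the two
pieces. Then $N_E(g)\sim\Phi(g_2)N_E(g_1)$ if $r$ is supported in the first
piece, and $N_E(g)\sim N_E(g_2)\Phi(g_1)$ if it is supported in the second.
\end{Lem}

\begin{proof}
By (b), the term of $dN_E(g)$ indexed by $\ft$ is
\[
\epsilon(\ft)\bigl(\Phi_\ft(g)-\Phi_\ft(r^*g)\bigr)
=\epsilon(\ft)\Phi_\ft(g)+\epsilon(r^*\ft)\Phi_{r^*\ft}(g).
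\]
These terms add up to $\Phi(g)$. By (a) and (b),
\[
H_\ft(g,r^*g)-H_\ft(g',r^*g')\sim H_\ft(g,g')-H_{r^*\ft}(g,g'),
\]
and the same summation gives the second formula. The rest is (c).
\end{proof}

It follows that two such spheres $E_1,E_2\subset X$ define an odd chain map
\begin{equation}\label{psi}
\psi(X)=N_{E_1}(g)-N_{E_2}(g),
\end{equation}
whose homotopy class \emph{does not depend on $g$}. We shall prove exactness
by evaluating it on two different data.

\subsection{Surgery on a loop}

\begin{Lem}\label{loop}
There is a universal integer $c$ with the following property. Let $\gamma$ be
a loop in the incoming end of a cobordism $X'$. Let $X''$ result from surgery
on a copy of $\gamma$ pushed into the interior. With constant sign functions,
we have on homology
\[
\Phi(X')A_\gamma=\pm c\,\Phi(X'').
\]
\end{Lem}

\begin{proof}
Write $X'=Z\cup(S^1\times D^3)$ and $X''=Z\cup(D^2\times S^2)$. The left side
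counts solutions on $X'$ with a prescribed generic holonomy along the core of
$S^1\times D^3$. We include this condition in the moduli spaces of that cap.
In both manifolds we stretch the neck along $R=S^1\times S^2$, regarded as an
incoming end of $Z$.

Give $R$ its standard metric and a small perturbation. By \cite[\S36.1]{KM},
all critical points are reducible and belong to the torsion $\spinc$
structure. There is one, $\fa_e$, in each degree $e$ of $\bar C(R)$, and we
normalize $e$ so that $\fa_e$ is boundary-unstable exactly when $e<0$. By the
index formula, the moduli space on either cap with limit $\fa_e$ has
dimension $-2-e$ if $e<0$, and $-1-e$ if $e\ge0$. It is therefore empty
unless $e\le-2$. A non-constant trajectory on $R$ starting at such a point
lowers $e$.

Thus only boundary-unstable points of $R$ appear in the limit. An incoming
boundary-unstable end adds no boundary obstruction \cite[\S24.4]{KM}. So
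compactness and gluing take the same form as for a cobordism with two ends,
just as for the $S^3$ end in \cite[\S39.3]{KM}. Dimensions add, so at infinite
length the only contribution has $e=-2$ and no trajectory on the neck.

Let $L$ be the map which counts solutions on $Z$ with limit $\fa_{-2}$ on
$R$. We obtain
\[
\Phi(X')A_\gamma=\pm c\,L,\qquad \Phi(X'')=\pm c'L,
\]
where $c$ and $c'$ count the zero-dimensional moduli spaces on the two caps.
The product $S^3\times[0,1]$ arises by surgery on a loop in
$(S^3\times[0,1])\#(S^1\times S^3)$. The second formula applies to any such
surgery, so $c'$ divides the identity of $HM(S^3)$. Hence $c'=\pm1$.
\end{proof}

\section{Proof of exactness}

In this section $K$ may be any framed knot.

\subsection{Surgery cobordisms}

Let $M_i$, $i\in\Z$, be the 3-periodic sequence
$\dots,Y,Y_0,Y_1,Y,\dots$. Let $\gamma_i$ be the slope filled in $M_i$, and
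let $W_i:M_i\to M_{i+1}$ be the 2-handle cobordism. The attaching circle of
$W_{i+1}$ is a $(-1)$-framed meridian of that of $W_i$ \cite[\S5]{KMOS}. So
the cocore of $W_i$ and the core of $W_{i+1}$ form a sphere $E^{(i)}$ of
square $-1$.

\begin{Lem}\label{signs}
There are 3-periodic classes $\sigma_i\in H_2(W_i,\Z_2)$ such that
$(\sigma_i+\sigma_{i+1})\cdot E^{(i)}=1$ for all $i$.
\end{Lem}

\begin{proof}
We work mod 2. The three slopes are the non-zero elements of
$H_1(\partial V)$, and exactly one of them bounds in $V$. Renumber so that it
is $\gamma_0$. We have $W_i=(V\times[0,1])\cup D^4$, and $\gamma_0$ bounds on
both sides, which gives a class $S_i\in H_2(W_i)$.

The cocore and the core of $W_i$ are bounded by the cores of the two filling
tori in $\partial D^4$. Computing linking numbers with $\gamma_0$, we find
that $S_i$ meets them in $\gamma_0\cdot\gamma_i$ and
$\gamma_0\cdot\gamma_{i+1}$ points, respectively. Hence
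\[
S_i\cdot E^{(i)}=\gamma_0\cdot\gamma_i,\qquad
S_{i+1}\cdot E^{(i)}=\gamma_0\cdot\gamma_{i+2}.
\]
Take $\sigma_0=0$, $\sigma_1=S_1$ and $\sigma_2=S_2$.
\end{proof}

Fix a datum $g_i$ and a sign function of class $\sigma_i$ on each $W_i$. Put
$f_i=\Phi(g_i)$ and $N_i=N_{E^{(i)}}(g_i\cup g_{i+1})$. Let $\psi_i$ be the
map (\ref{psi}) of
\[
X=W_i\cup W_{i+1}\cup W_{i+2},\qquad E_1=E^{(i)},\quad E_2=E^{(i+1)} .
\]
Using the datum $g_i\cup g_{i+1}\cup g_{i+2}$ in Lemma \ref{null}, we get
\begin{equation}\label{first}
dN_i=f_{i+1}f_i,\qquad \psi_i\sim f_{i+2}N_i-N_{i+1}f_i .
\end{equation}

We now cut $X$ in a second way. Put $M=M_i$, and let $\kappa\subset M$ be the
core of its solid torus. The handles of $X$ are attached along $\kappa$, a
meridian $C_1$ of $\kappa$, and a meridian $C_2$ of $C_1$. Both $C_j$ have
framing $-1$, and $E_j$ is the core of the handle on $C_j$ capped with a disc.
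Attaching these two handles first gives
\[
X=P\cup_{M'}B,\qquad E_1\cup E_2\subset P,
\]
where $B$ is the handle on $\kappa$.

Blowing down $C_1$ turns $C_2$ into a 0-framed meridian of $\kappa$.
Therefore $M'=M\#(S^1\times S^2)$. The sphere $S=\{pt\}\times S^2$ meets
$\kappa$ once, and $[S]=[E_1]+[E_2]$ mod 2. Let $\Pi:M'\to M$ be the 3-handle
attached along $S$. We need three observations.

\begin{enumerate}
\item[(i)] \emph{$P\cup\Pi=(M\times[0,1])\#\CPb$, with exceptional sphere
$E_1$.} After the blow-down, the 3-handle cancels the handle on $C_2$.

\item[(ii)] \emph{$B$ is obtained from $\Pi$ by surgery on $\kappa$.} Surgery
on $\kappa$ in $M'\times[0,1]$ gives $B$ followed by its reverse $\bar B$.
The belt circle of $\bar B$ is $\kappa$, which meets $S$ once. So $\Pi$
cancels $\bar B$.

\item[(iii)] \emph{The class $\sigma=\sigma_i+\sigma_{i+1}+\sigma_{i+2}$
comes from $P$.} The map $H_2(X,\Z_2)\to H_2(X,P;\Z_2)=\Z_2$ is intersection
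with $S$, and $\sigma\cdot S=1+1=0$.
\end{enumerate}

By (iii), the sign function of $X$ is pulled back from $P$. Put
$\nu=\psi(P)$. Using a datum broken along $M'$ in Lemma \ref{null}, we get
$\psi_i\sim\Phi(B)\nu$. By (ii) and Lemma \ref{loop}, on homology
\begin{equation}\label{second}
c\,\psi_i=\pm\Phi(\Pi)A_\kappa\nu .
\end{equation}

\subsection{The triple composite}

To evaluate (\ref{second}) we move $A_\kappa$ past $\nu$.

\begin{Lem}\label{comm}
Let $\gamma\subset M$ be a loop disjoint from $C_1\cup C_2$, and let
$\Sigma\subset P$ be the product annulus on $\gamma$. On homology,
\[
\pm A_\gamma\nu\pm\nu A_\gamma
=(\Sigma\cdot E_1)\,\Theta_1-(\Sigma\cdot E_2)\,\Theta_2,
\]
where
\[
\Theta_j=\sum_{\ft\in{\cal S}_-(E_j)}\epsilon(\ft)\,c_1(\ft)[E_j]\,\Phi_\ft(P).
\]
\end{Lem}

\begin{proof}
Give solutions on $P$ the weight (\ref{weight}), using this $\Sigma$. Modulo
$\Z$, the weight depends only on the $\spinc$ structures at the ends, and the
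one on $M'$ determines the one on $M$. After adding to $h$ a constant for
each $\spinc$ structure on $M'$, all weights are integers.

Let a prime denote the weighted count. Weights depend only on the relative
homotopy class and add under gluing, so the prime obeys the Leibniz rule.
Take $g$ unbroken, and let $E$ be one of the two spheres, with reflection
$r$. Writing $N=N_E(g)$, we have by (I)
\begin{equation}\label{leibniz}
dN'+\partial'N+N\partial'=
\sum_{\ft\in{\cal S}_+(E)}\epsilon(\ft)
\bigl(\Phi'_\ft(g)-\Phi'_\ft(r^*g)\bigr).
\end{equation}
The solutions for $(r^*g,\ft)$ are the pull-backs of the solutions $A$ for
$(g,r^*\ft)$. The weight of $r^*A$ is computed by integrating the curvature
of $A$ over $r(\Sigma)$. By (\ref{reflect}), $r(\Sigma)-\Sigma$ is homologous
to $2(\Sigma\cdot E)E$. Hence
\[
\Phi'_\ft(r^*g)=\Phi'_{r^*\ft}(g)
+(\Sigma\cdot E)\,c_1(r^*\ft)[E]\,\Phi_{r^*\ft}(g).
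\]
For $E=E_j$, the right side of (\ref{leibniz}) is therefore
$\Phi'(g)+(\Sigma\cdot E_j)\Theta_j$. Subtract the equations for $j=1$ and
$j=2$, and recall that $\partial'$ induces $\pm A_\gamma$.
\end{proof}

\begin{Pro}\label{iso}
Each $\psi_i$ induces an isomorphism on homology. If $b_1(M_i)=0$, it acts on
each summand of fixed $\spinc$ structure and parity as a power series in $U$
with constant term $\pm1$.
\end{Pro}

\begin{proof}
Apply Lemma \ref{comm} with $\gamma=\kappa$, for which
$\Sigma\cdot E_1=\pm1$ and $\Sigma\cdot E_2=0$. Write $A$ for $A_\kappa$ on
$HM(M)$, and put $\alpha=\Phi(\Pi)\nu$. Then (\ref{second}) becomes
\[
c\,\psi_i=\pm\vartheta\pm\alpha A,\qquad \vartheta=\Phi(\Pi)\Theta_1 .
\]
By (i) and the blow-up formula, on each summand
\[
\vartheta=\sum_{k\ge0}\pm(2k+1)\,U^{k(k+1)/2}.
\]
This is invertible because $U$ is locally nilpotent. Both $\vartheta$ and its
inverse preserve $\im A$.

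Next apply Lemma \ref{comm} to a parallel copy of $\kappa$ in $V$. Its
annulus misses both spheres and continues through $\Pi$, so
$A\alpha=\pm\alpha A$. As $A^2=0$, the map $\alpha A$ vanishes on $\im A$ and
takes values in $\im A$. Thus $c\,\psi_i$ agrees with $\pm\vartheta$ both on
$\im A$ and on $HM(M)/\im A$, and so it is an isomorphism.

The case $M=S^3$ shows that $c=\pm1$. Finally, $A=0$ when $b_1(M)=0$.
\end{proof}

\subsection{The exact sequence}

We recall the triangle detection lemma (\cite[Lemma 4.2]{OS2}, and
\cite[Lemma 7.1]{KM2} with signs). Suppose that $f_i:C_i\to C_{i+1}$ are
chain maps, that $dN_i=f_{i+1}f_i$, and that all the maps
$f_{i+2}N_i-N_{i+1}f_i$ are quasi-isomorphisms. Then the $f_i$ form an exact
sequence on homology, and $(N_i,f_{i+1}):\Cone(f_i)\to C_{i+2}$ is a
quasi-isomorphism.

The hypotheses are (\ref{first}) and Proposition \ref{iso}. All our maps
preserve the restriction of the $\spinc$ structure to $V$. We have proved the
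following.

\begin{The}\label{exact}
For any framed knot, with coefficients in $\Z$ or $\Lambda$, the maps $f_i$
give an exact sequence
\[
\cdots\to HM(Y_1)\to HM(Y)\to HM(Y_0)\to HM(Y_1)\to\cdots,
\]
and $(N_i,f_{i+1}):\Cone(f_i)\to C(M_{i+2})$ is a quasi-isomorphism. Both
statements hold for each $\spinc$ structure on $V$ separately.
\end{The}

\section{The surgery triangle for irreducible monopoles}\label{irr}

We now prove Theorem \ref{main}. From here on, complexes are summed only over
the $\spinc$ structures extending $\s|_V$.

For a non-torsion $\spinc$ structure, $HM$ is $HF^{SW}_*$ by definition. For
a torsion $\spinc$ structure on a manifold in which $\eta$ has infinite
order, $HM$ with coefficients in $\Lambda$ is isomorphic to the non-exactly
perturbed group $HF^{SW}_*$ \cite[\S31]{KM}.

Since $K$ is torsion, $H^2(Y,\Q)\to H^2(V,\Q)$ is injective. So in case (A)
every extension of $\s|_V$ is non-torsion. In case (B), $\eta$ has infinite
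order in all three fillings. In these two cases Theorem \ref{main} is
Theorem \ref{exact}.

In case (C) we still have $HM(Y_0)=HF^{SW}_*(Y_0)$, and it remains to cancel
the reducibles of $Y$ against those of $Y_1$. Let $M$ be one of these two
rational homology spheres. We trivialize the local system by a rational
2-chain bounding $\eta$, and use the following facts.

\smallskip
\noindent $\bullet$ For each $\spinc$ structure, the complex $\bar C(M)$ is a
tower with zero differential and one generator in each degree of a coset of
$2\Z$ in $\Q$. The boundary-stable generators are those from some degree
upwards. They span a subcomplex $C^s(M)\subset C(M)$, and the quotient
computes $HF^{SW}_*(M)$. The natural map $i_*:\overline{HM}(M)\to HM(M)$
preserves degrees, and on $C^s(M)$ it is induced by the inclusion
\cite[\S\S22, 28]{KM}.

\smallskip
\noindent $\bullet$ By a choice of metric and perturbation, the lowest stable
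generator can be placed in any degree of the coset \cite[\S3]{Fro}.

\smallskip
\noindent $\bullet$ Let $W$ be a negative definite cobordism between rational
homology spheres, with $b_1(W)=0$. Each $\ft$ induces an isomorphism between
the towers at the two ends, of degree $(c_1(\ft)^2+b_2(W))/4$
\cite[\S39.1]{KM}.

\smallskip
The last fact applies to the surgery cobordism $W:Y_1\to Y$. Let $f$ be its
map in Theorem \ref{exact}, and let $\bar f$ be the corresponding signed sum
on $\overline{HM}$.

\begin{Lem}\label{top}
The degrees of the homogeneous parts of $\bar f$ have a maximum $\delta$, and
the part of degree $\delta$ is an isomorphism.
\end{Lem}

\begin{proof}
The kernel of $H_1(\partial V)\to H_1(V)$ is generated by $nl$. By
Mayer--Vietoris for $W=(V\times[0,1])\cup D^4$, the extensions of $\s|_V$ to
$W$ form a torsor over $H_1(\partial V)/\langle nl\rangle$. Write them as
\[
\ft_{k,j}=\ft_0+km+jl,\qquad k\in\Z,\ j\in\Z_n .
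\]
Restriction to $Y$ and to $Y_1$ is division by $m$ and by $m+l$. For fixed
$k$, the $\ft_{k,j}$ therefore match the $n$ towers of $Y_1$ bijectively with
those of $Y$.

The number $c_1(\ft_{k,j})^2$ is independent of $j$ and is a strictly concave
quadratic function of $k$. So the terms with a fixed $k$ add up to a
homogeneous isomorphism $a_k$. Its degree is maximal at one value of $k$, in
which case we are done, or at two consecutive values.

In the second case, note that $a_k$ is $t^{x(k)}$ times a signed bijection of
the generators. Here $x(k)=c_1(\ft_{k,j})[\hat\eta]$, and $\hat\eta$ is the
annulus $m\times[0,1]$ capped off at both ends. This cycle meets the cocore
of $W$ once, so it spans $H_2(W,\Q)$ and $x(k+1)\ne x(k)$. Thus
$a_k+a_{k+1}=a_k(1+t^xT)$, where $x\ne0$ and $T$ is a signed permutation of
degree zero. This is invertible over $\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} in case (C)]
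Choose $e$ so low that $HM(Y)$ vanishes in degrees below $e$, and $HM(Y_1)$
in degrees below $e-\delta$. Choose the metrics and perturbations so that
$C^s(Y)$ and $C^s(Y_1)$ are the parts of the towers in degrees $\ge e$ and
$\ge e-\delta$, respectively.

Let $b:C^s(Y_1)\to C^s(Y)$ be $\bar f$ with the output of degree below $e$
discarded. It is triangular with respect to degree, so it is an isomorphism
by Lemma \ref{top}. On $C^s(Y_1)$ we have $f_*i_*=i_*\bar f=i_*b$. Hence for
each stable generator $u$ we can choose $G(u)$ with
$f(u)-b(u)=\partial G(u)$. Put $G=0$ on irreducible generators.

The chain map $f-dG$ restricts to $b$ on $C^s(Y_1)$, so it descends to a map
$w^1$ of the irreducible complexes. As $\Cone(b)$ is acyclic, Theorem
\ref{exact} gives
\[
H_*(\Cone(w^1))\cong H_*(\Cone(f))\cong HF^{SW}_*(Y_0).
\]
The long exact sequence of $\Cone(w^1)$ is then a triangle with the required
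vertices.

We identify its maps. Write $q:HM\to HF^{SW}_*$ for the projections, and let
$f=f_i$. By construction $w^1q=qf_i$ and $w^0q=f_{i+1}$ on homology. By
(\ref{first}), $f_{i+2}\circ(N_i,f_{i+1})$ agrees on homology with the
projection $\Cone(f_i)\to C(Y_1)$ followed by $\psi_i$. So the third map is
$q\psi_i^{-1}f_{i+2}$.

We may replace it by $w=qf_{i+2}$. Both maps have image $q(\ker f_i)$. They
also have the same kernel, because $\ker q=\im i_*$ by the choice of $e$, and
$\psi_i$ maps this submodule onto itself by Proposition \ref{iso}.
\end{proof}

\section{Failure of the refined triangle}

\begin{proof}[Proof of Theorem \ref{false}]
We build the example starting from $Y_0$. Let $\Sigma_2$ be a closed surface
of genus two, let $a\in H_1(\Sigma_2,\Z)$ be primitive, and put
$Y_0=\Sigma_2\times S^1$. Choose a knot $K_0$ in the class $na$, disjoint from
some fibre $\Sigma_2\times\{pt\}$. Let $V$ be its complement, $l$ its
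meridian, and $m$ any longitude. Let $Y$ be the filling of $V$ along $m$, with
core $K$.

The intersection numbers of $K_0$ with closed surfaces form the group $n\Z$.
So the sequence of the pair $(Y_0,V)$ gives
\[
0\to\Z_n\langle l\rangle\to H_1(V,\Z)\to H_1(Y_0,\Z)=\Z^5\to0 .
\]
The class $m$ has infinite order. Hence $K$, which is homologous to $l$, has
order $n$ in $H_1(Y,\Z)$. Its canonical longitude is $l$, its 0-surgery is
$Y_0$, and $b_1(Y)=b_1(Y_1)=4$.

Let $\s_0$ be the $\spinc$ structure on $Y_0$ with $c_1=2PD[S^1]$, and let
$\s$ extend $\s_0|_V$ to $Y$. Its first Chern class is non-zero on a fibre
contained in $V$, so we are in case (A).

All three manifolds have $b_1>1$. For any metric and perturbation, the rank of
$HF^{SW}_*$ is therefore congruent mod 2 to the Seiberg--Witten invariant
$SW$. The three ranks in an exact triangle have even sum. Thus a triangle
with vertices (\ref{refined}) forces
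\begin{equation}\label{parity}
\sum_{k\in\Z}SW_{Y_0}(\s\otimes L_{nk+p})\equiv
SW_Y(\s\otimes L_j)+SW_{Y_1}(\s\otimes L_j)\pmod2 .
\end{equation}

The Seiberg--Witten polynomial of $\Sigma_2\times S^1$ is
$\pm(\tau-\tau^{-1})^2$, where $\tau$ stands for $PD[S^1]$ \cite{MT}. So
$SW_{Y_0}(\s_0)=\pm1$, and $SW_{Y_0}$ vanishes unless $c_1$ is a multiple of
$PD[S^1]$. The extensions of $\s_0|_V$ to $Y_0$ have
\[
c_1=2PD[S^1]+2kn\,PD[a],\qquad k\in\Z,
\]
so $\s_0$ is the only one with non-zero invariant.

The left side of (\ref{parity}) is therefore odd for one residue $p$ and even
for the other $n-1$. The right side does not depend on $p$. Since $n\ge2$,
for each $j$ the congruence fails for some $p$.
\end{proof}

\end{document}
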